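\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\setof}[2]{\{#1\::\:#2\}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\cbd}[2]{\mathrm{D}^{#1}(#2)}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\is}[1]{\mathrm{IS}(#1)}
\newcommand{\F}[1]{\widehat{F}(#1)}
\newcommand{\tplank}{\mathbb{TP}}

\begin{document}

\begin{center}
{\Large\bf Counting nearly ordinal algebras\\[1mm]
with Cantor normal forms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A Boolean algebra is {\it nearly ordinal} if it is free over a poset covered
by two well ordered chains. Bonnet, Faouzi and Kubi\'s proved, by induction
on $\kappa$, that such algebras have $2^\kappa$ isomorphism types in each
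uncountable cardinality $\kappa$. We give a short proof of the full
topological form of their theorem. One explicit construction, made of two
fixed posets, works for all $\kappa$ and allows the Cantor-Bendixson rank to
be prescribed.

The same idea gives a short proof of their result that the Tikhonov plank
has $2^{\aleph_1}$ closed subsets, no two of which are homeomorphic.
\end{abstract}

{\footnotesize
\noindent{\bf Keywords:} Poset algebras, Scattered compact spaces,
Cantor normal form.

\noindent{\bf Mathematics Subject Classification.}
{\bf Primary:} 06E05, 03G05. {\bf Secondary:} 03E10, 06A06, 54G12.
\par}

\tableofcontents

\section{Introduction}

The free Boolean algebra $\F P$ over a well ordered chain $P$ is determined
by an ordinal, so at most $\kappa^+$ algebras of an infinite cardinality
$\kappa$ arise in this way. Pouzet asked for the corresponding number when
$P$ is only well quasi-ordered. Bonnet, Faouzi and Kubi\'s
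\cite[Theorem~3.1]{BFK} showed that, for uncountable $\kappa$, unions of two
well ordered chains already give the largest possible number, $2^\kappa$.
Their Stone spaces all have the same rank, are not retractive, and differ in
arbitrarily small neighborhoods of their end-points.

The proof in \cite{BFK}, which is the only earlier one known to us, starts
from $\kappa$ essentially different blocks of a common rank. These are
obtained by induction on $\kappa$, with three separate constructions: for
$\aleph_1$, for strong limit cardinals, and for the remaining cardinals.

We show that two blocks suffice, whatever $\kappa$ is. Given a cofinal subset
$A$ of an ordinal $\rho$, we form a lexicographic sum of length
$\omega^\rho$. Its $\xi$-th summand consists of two incomparable chains
$\omega_1$ and $\omega$ if all exponents in the Cantor normal form of $\xi$
belong to $A$. Otherwise it is the chain $\omega_1\cdot\omega$. The summands
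of the first kind can be recognized in the Stone space, and $A$ can be read
off from the ranks of the points at which they accumulate. There is no
induction and there are no cases. For $\kappa>\aleph_1$ we obtain in this way
$2^\kappa$ spaces of every rank that can occur at all.

The use of lexicographic sums of blocks of equal rank comes from \cite{BFK},
and the computation of the derivative in Lemma~\ref{lemma-sum} below follows
Lemma~3.2 of that paper. Telling spaces apart by the ranks of distinguished
points is a classical method, which goes back to Mazurkiewicz and
Sierpi\'nski \cite{MS}; see also Reichbach \cite{Re}. It is applied in
\cite[\S4]{BFK} to closed subsets of the Tikhonov plank. Kuba \cite{Ku} uses
invariants of this kind, which he calls signature sets, to produce $2^\kappa$
compact scattered linearly ordered spaces of each uncountable size $\kappa$,
treating regular and singular $\kappa$ separately. Our contribution is the
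coding by exponents (Lemma~\ref{lemma-code}) and its realization with two
blocks. No result of these papers is used in the proofs.

\section{Notation and elementary facts}
\label{section-facts}

We write $\cbd\alpha X$ for the $\alpha$-th Cantor-Bendixson derivative of a
Hausdorff space $X$. The points of
$\cbd\alpha X\setminus\cbd{\alpha+1}X$ are said to have {\it rank} $\alpha$.
Ranks do not change when we pass to an open subspace. A compact space $X$ is
{\it unitary of rank} $r$ if $\cbd rX$ consists of a single point, the
{\it end-point} $e(X)$. Two unitary spaces are {\it almost homeomorphic} if
their end-points have homeomorphic clopen neighborhoods.

Every ordinal $\xi$ has a unique Cantor normal form
$\omega^{\alpha_1}+\dots+\omega^{\alpha_k}$, where $k\ge0$ and
$\alpha_1\ge\dots\ge\alpha_k$. We call $\alpha_1,\dots,\alpha_k$ the
{\it exponents} of $\xi$. Each exponent of $\xi+\eta$ is an exponent of $\xi$
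or of $\eta$. In the order topology, the rank $\rk(\xi)$ of an ordinal
$\xi>0$ is its last exponent.

For a poset $P$, let $\is P$ be the compact space of all initial segments
(downward closed subsets) of $P$, viewed as a subspace of the Cantor cube
$2^P$. Taking complements identifies it with the space of final segments, so
its clopen algebra is the {\it free Boolean algebra} $\F P$; see \cite{ABKR}.
This algebra is generated by a copy of $P$, hence has cardinality $|P|$ when
$P$ is infinite. Both $\F P$ and $\is P$ are called {\it nearly ordinal} if
$P$ is the union of two well ordered chains. For an ordinal $\gamma$ we have
$\is\gamma=\gamma+1$. For the union $\omega_1\uplus\omega$ of two
incomparable chains we get the {\it Tikhonov plank}
$$\is{\omega_1\uplus\omega}=\tplank=(\omega_1+1)\times(\omega+1).$$

From now on, $\theta:=\omega_1+1$, so that
$\omega^\theta=\omega_1\cdot\omega$. We need three standard facts.
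\begin{enumerate}
\item[(F1)] {\it The space $\omega^\theta+1$ is unitary of rank $\theta$, and
its end-point $\omega^\theta$ has a countable neighborhood base.}
\item[(F2)] {\it The space $\tplank$ is unitary of rank $\theta$, and its
end-point $\pair{\omega_1}\omega$ has no countable neighborhood base.}
\item[(F3)] {\it A compact space containing a copy of $\tplank$ is not
retractive, that is, some nonempty closed subset is not a retract of it.}
\end{enumerate}
Fact (F1) is clear. For the rank in (F2), note that the points $\pair\xi n$
with $\xi<\omega_1$ have countable neighborhoods, hence countable rank, while
$\pair{\omega_1}n$ has rank $\omega_1$ for $n<\omega$. Thus
$\cbd{\omega_1}\tplank=\{\omega_1\}\times(\omega+1)$. For (F3), suppose that
$f$ retracts the space onto
$\setof{\pair\xi n\in\tplank}{\xi=\omega_1\text{ or }n=\omega}$. Each
$\pair{\omega_1}n$ with $n<\omega$ is isolated in this set. Hence a large
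enough $\xi<\omega_1$ satisfies $f(\xi,n)=\pair{\omega_1}n$ for all
$n<\omega$. By continuity $f$ moves $\pair\xi\omega$ to
$\pair{\omega_1}\omega$, a contradiction.

\section{Many nearly ordinal Boolean algebras}

Here is the precise form of the result.

\begin{theorem}
\label{thm-main}
Assume that $\kappa$ is an uncountable cardinal and $r$ is an ordinal with
$\omega_1+\kappa\le r<\kappa^+$ (ordinal sum). Then there is a family
$\mathcal X$ of $2^\kappa$ nearly ordinal spaces such that:
\begin{enumerate}
\item[\rm(1)] Every $X\in\mathcal X$ has $\kappa$ points and is unitary of
rank $r$.
\item[\rm(2)] For $X\in\mathcal X$, the Tikhonov plank embeds into each
neighborhood of $e(X)$, and $X$ is not retractive.
\item[\rm(3)] No two members of $\mathcal X$ are almost homeomorphic.
\end{enumerate}
The clopen algebras of these spaces are $2^\kappa$ nearly ordinal algebras of
cardinality $\kappa$, no two of which are isomorphic.
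\end{theorem}

Theorem~3.1 of \cite{BFK} is this statement for one particular rank
$r(\kappa)$. That rank is $\kappa+\kappa$ for a strong limit $\kappa$; it is
$\varpi_1+\omega_1$, for a certain $\varpi_1\in[\omega_1,\omega_2)$, when
$\kappa=\aleph_1$; and it is $\kappa$ otherwise. All these values are in our
range, since $\omega_1+\kappa=\kappa$ for $\kappa>\aleph_1$.

The proof uses two lemmas. The first one codes a set of exponents by a subset
of an ordinal. Fix an ordinal $\rho>0$ and put $\lambda:=\omega^\rho$. For
$A\subseteq\rho$ define
$$S_A:=\setof{\xi<\lambda}{\text{all exponents of $\xi$ belong to $A$}}.$$
We call $A$ {\it cofinal} if each $\beta<\rho$ satisfies $\beta\le\alpha$ for
some $\alpha\in A$. In that case $S_A$ is unbounded in $\lambda$, because it
contains $\omega^\alpha\cdot n$ for all $\alpha\in A$ and $n<\omega$.

\begin{lemma}
\label{lemma-code}
Let $A\subseteq\rho$ be cofinal and let $V$ be a neighborhood of $\lambda$ in
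$\lambda+1$. An ordinal $\alpha$ belongs to $A$ if and only if $V$ contains
an accumulation point $\delta$ of $S_A$ with $\rk(\delta)=\alpha+1$.
\end{lemma}

\begin{proof}
Let $\alpha\in A$. Choose $\gamma\in S_A$ with
$[\gamma,\lambda]\subseteq V$. The ordinals $\gamma+\omega^\alpha\cdot n$,
for $n<\omega$, lie in $S_A$ and increase to
$\delta=\gamma+\omega^{\alpha+1}$. This point is in $V$ and has rank
$\alpha+1$.

Conversely, let $\delta$ be an accumulation point of $S_A$ of rank
$\alpha+1$. Write $\delta=\gamma+\omega^{\alpha+1}$, where all exponents of
$\gamma$ exceed $\alpha$. Then $S_A$ has an element $\gamma+\eta$ with
$\omega^\alpha\le\eta<\omega^{\alpha+1}$. Its normal form is that of $\gamma$
followed by that of $\eta$, and the latter begins with $\omega^\alpha$. Hence
$\alpha\in A$.
\end{proof}

The second lemma makes an arbitrary set $S\subseteq\lambda$ visible in a
nearly ordinal space. Let $P(S)$ be the lexicographic sum
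$$P(S):=\sum_{\xi<\lambda}Q_\xi,\qquad\text{where}\quad
Q_\xi:=\begin{cases}
\omega_1\uplus\omega&\text{if }\xi\in S,\\
\omega^\theta&\text{if }\xi\notin S.
\end{cases}$$
The copies of $\omega$ from the summands of the first kind together form a
well ordered chain, and so does the rest of $P(S)$. Thus $X(S):=\is{P(S)}$ is
nearly ordinal. For $\xi\le\lambda$ let
$c_\xi:=\bigcup_{\eta<\xi}Q_\eta\in X(S)$. The map $\xi\mapsto c_\xi$ is a
topological embedding of $\lambda+1$, since it is one-to-one and for
$p\in Q_\eta$ the set $\setof\xi{p\in c_\xi}=(\eta,\lambda]$ is clopen.

Call a point of a space {\it marked} if it has rank $\theta$ and has no
countable neighborhood base.

\begin{lemma}
\label{lemma-sum}
We have $\cbd\theta{X(S)}=\setof{c_\xi}{0<\xi\le\lambda}$, and for $\xi>0$
the point $c_\xi$ has rank $\theta+\rk(\xi)$ in $X(S)$. The marked points of
$X(S)$ are exactly the points $c_{\xi+1}$ with $\xi\in S$.
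\end{lemma}

\begin{proof}
For $\xi<\lambda$ let
$W_\xi:=\setof{I\in X(S)}{c_\xi\subsetneq I\subseteq c_{\xi+1}}$. This set is
open: it consists of the segments which meet $Q_\xi$ and omit the (at most
two) minimal elements of $Q_{\xi+1}$. The map $I\mapsto I\cap Q_\xi$ is a
homeomorphism of $W_\xi$ onto the open subset
$\is{Q_\xi}\setminus\{\emptyset\}$ of $\is{Q_\xi}$. So, by (F1) and (F2),
$c_{\xi+1}$ is the only point of $\cbd\theta{X(S)}$ in $W_\xi$, and it is
marked if and only if $\xi\in S$.

Every initial segment which is not of the form $c_\xi$ lies in some $W_\xi$,
hence outside $\cbd\theta{X(S)}$. The point $c_0=\emptyset$ is isolated.
Being closed, $\cbd\theta{X(S)}$ contains $c_\delta$ for every limit ordinal
$\delta\le\lambda$. This proves the formula for $\cbd\theta{X(S)}$. The
formula for the ranks follows, because $\xi\mapsto c_\xi$ is an embedding. In
particular, only the points $c_{\xi+1}$ have rank $\theta$, so there are no
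other marked points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Since $\theta+\kappa=\omega_1+\kappa\le r<\kappa^+$, we can write
$r=\theta+\rho$ with $|\rho|=\kappa$. Then $\lambda=\omega^\rho$ has
cardinality $\kappa$ as well. Let
$$\mathcal X:=\setof{X(S_A)}{A\text{ is a cofinal subset of }\rho}.$$
There are $2^\kappa$ such sets $A$, because a subset of $\rho$ is cofinal
whenever its complement is not. Fix one of them and put $X=X(S_A)$.

(1) The space $X$ consists of the points $c_\xi$ and the sets $W_\xi$, each
of size $\aleph_1$. So $|X|=\kappa$. Likewise $P(S_A)$, and therefore the
clopen algebra of $X$, has cardinality $\kappa$. By Lemma~\ref{lemma-sum},
$\cbd{\theta+\rho}X=\{c_\lambda\}$.

(2) Since $e(X)=c_\lambda$ is the whole poset, a neighborhood of $e(X)$
contains all segments that include a certain finite set. This finite set is
included in $c_\xi$ for some $\xi\in S_A$. Then the neighborhood contains
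$\setof{I\in X}{c_\xi\subseteq I\subseteq c_{\xi+1}}$, a copy of $\tplank$.
By (F3), $X$ is not retractive.

(3) The sets $S_A$ and $\setof{\xi+1}{\xi\in S_A}$ have the same accumulation
points in $\lambda+1$. So, by Lemma~\ref{lemma-sum}, the marked points of $X$
accumulate exactly at the points $c_\delta$ such that $S_A$ accumulates at
$\delta$, and such a point has rank $\theta+\rk(\delta)$. Now let $U$ be any
open neighborhood of $e(X)$. Lemma~\ref{lemma-code}, applied to
$V=\setof\xi{c_\xi\in U}$, gives
$$\alpha\in A\iff
\begin{array}{l}
\text{the marked points of $U$ accumulate}\\
\text{at some point of $U$ of rank $\theta+\alpha+1$.}
\end{array}$$
As $U$ is open, ranks and marked points are the same in $U$ as in $X$. Hence
the homeomorphism type of $U$ determines $A$. This proves (3), and also that
$|\mathcal X|=2^\kappa$.
\end{proof}

\begin{remark}
For $\kappa>\aleph_1$ the range of $r$ in Theorem~\ref{thm-main} is
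$[\kappa,\kappa^+)$, and it cannot be enlarged. A scattered space with
$\kappa$ points clearly has rank less than $\kappa^+$. If $\is P$ is nearly
ordinal and has $\kappa$ points, then one of the two chains covering $P$
contains a strictly increasing sequence $\langle p_\eta:\eta<\kappa\rangle$.
The initial segments generated by the sets $\setof{p_\eta}{\eta<\xi}$, for
$\xi\le\kappa$, form a copy of $\kappa+1=\omega^\kappa+1$. So the rank of
$\is P$ is at least $\kappa$.
\end{remark}

\section{Many closed subsets of the Tikhonov plank}

Lemma~\ref{lemma-code} also shortens the proof of the other counting theorem
of Bonnet, Faouzi and Kubi\'s. We use subspaces of the same shape as theirs,
with a different choice of the columns.

\begin{theorem}[{\cite[Theorem~4.1]{BFK}}]
The closed subsets of $\tplank$ have $2^{\aleph_1}$ homeomorphism types.
Equivalently, the quotients of $\F{\omega_1\uplus\omega}$ have $2^{\aleph_1}$
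isomorphism types.
\end{theorem}

\begin{proof}
Take $\rho=\lambda=\omega_1$ and let $R:=(\omega_1+1)\times\{\omega\}$. For a
cofinal $A\subseteq\omega_1$, let $C_A$ be the set of accumulation points of
$S_A$ in $\omega_1+1$. It is closed and uncountable. Consider the closed set
$$Y_A:=R\cup\bigl(C_A\times(\omega+1)\bigr)\subseteq\tplank.$$
It suffices to show that $A=B$ whenever there is a homeomorphism
$g\colon Y_A\to Y_B$.

In both spaces, the points with no countable neighborhood base form the
column $\{\omega_1\}\times(\omega+1)$. So $g$ permutes this column and fixes
its only accumulation point $\pair{\omega_1}\omega$. The second coordinate of
$g$ is a continuous map into the metrizable space $\omega+1$, hence it is
constant on a neighborhood of $\omega_1$ in each row of $Y_A$. There are
countably many rows, so for some $\varepsilon<\omega_1$ it is constant on
each row of the open set
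$U:=\setof{\pair\xi n\in Y_A}{\xi>\varepsilon}$. It follows that
$g[U\cap R]=g[U]\cap R$.

A point $\pair\xi\omega$ of $U$ lies in the closure of $U\setminus R$ exactly
when $\xi\in C_A$, and the same holds for $g[U]$ and $C_B$. Thus $g$ induces
a homeomorphism between two open neighborhoods of $\omega_1$ in $\omega_1+1$,
under which the points of $C_A$ correspond to those of $C_B$. This
homeomorphism preserves ranks, so $A=B$ by Lemma~\ref{lemma-code}.
\end{proof}

\end{document}
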